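\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pv}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title[The Brown--Sagan conjecture]{The Brown--Sagan conjecture on monomial bases for broken circuit complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a connected graph. Brown and Sagan conjectured that, for a suitable ordering of the edges of $G$, an explicit order ideal of monomials is a basis of Brown's Artinian reduction of the face ring of the broken circuit complex. We disprove this conjecture and determine the graphs $H$ all of whose subdivisions satisfy it. If every block of $H$ is a bridge or a ``necklace'', then a filtration of the ring shows that the conjecture holds for all subdivisions of $H$, over every field. For any other $H$, the subdivisions which satisfy it have density zero. We prove two further results. First, the conjecture fails for almost all graphs. Second, it cannot be repaired by changing the rule which picks a monomial from each defining relation: for long subdivisions of $K_{3,3}$, every edge ordering and every such rule give the wrong Hilbert series.
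\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The broken circuit complex of an edge-ordered graph is a simplicial complex whose face numbers are, up to sign, the coefficients of the chromatic polynomial. It goes back to Whitney \cite{Whitney} and was studied systematically by Brylawski \cite{Brylawski}. The complex is Cohen--Macaulay, so its $h$-vector counts the monomials of each degree in some order ideal of monomials \cite{Stanley}. It is natural to ask for such an order ideal which can be read off from the graph.

Brown \cite{Brown} gave an explicit linear system of parameters for the face ring of this complex. The quotient $R(G)$ has one variable for each edge outside a spanning tree and one relation for each circuit. In 2006 Brown and Sagan \cite{BS} picked one monomial from each relation and considered the set $L(G)$ of monomials divisible by none of those picked. When $L(G)$ is a basis of $R(G)$ it is called an \textbf{NBC basis}. They conjectured that the edges of every connected graph can be ordered so that this happens, and they proved it for two infinite families, the generalized theta and phi graphs. Egilsson and Kubitzke \cite{EK} extended the conjecture and these results to regular matroids. The conjecture is modelled on the case of independence complexes of cographic matroids, where an explicit order ideal basis exists by work of Brown, Colbourn, and Wagner \cite{BCW}; see also the $G$-parking function ideals of Postnikov and Shapiro \cite{PS}.

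We show that the conjecture is false, and we describe its range of validity under subdivision. Call a graph a \textbf{necklace} if it is a subdivision of a cycle in which some edges, but not all, may have been replaced by bundles of parallel edges. Our main result, Theorem~\ref{thm: main}, is a dichotomy for the subdivisions of an arbitrary connected graph $H$. If each block of $H$ is a bridge or a necklace, then all subdivisions of $H$ have NBC bases. Otherwise almost none of them do. In particular there are series-parallel counterexamples. An explicit counterexample with $16$ vertices is given in Example~\ref{ex: K4}.

Both halves of the proof separate the powers of the last variable. For the positive half we filter $R(G)$ so that each successive quotient is the ring of one of two minors of $G$ (Proposition~\ref{prop: filtration}). Deletion and contraction are already used for this purpose in \cite{BS}. Filtrations by smaller rings of the same family also produce the monomial bases of Garsia and Procesi \cite{GP} and of Harada, Horiguchi, Murai, Precup, and Tymoczko \cite{HHMPT}. For the negative half we let the edge lengths tend to infinity, so that $|L(G)|$ becomes a volume and $\dim R(G)$ becomes the Kirchhoff polynomial. The latter has degree at most one in each variable, and this alone forces the necklace structure (Proposition~\ref{prop: rigid}).

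We then show that the failure is due neither to long paths nor to the particular rule of Brown and Sagan. By Theorem~\ref{thm: random}, almost all graphs on $n$ vertices have no NBC basis. By Theorem~\ref{thm: K33}, for long subdivisions of $K_{3,3}$ there is no way at all to pick one monomial from each relation and obtain a basis. Since graphic matroids are regular, our examples also disprove the conjecture of \cite{EK}. All results hold over an arbitrary field. Two remaining questions are stated in Section~\ref{sec: further}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix a field $\F$ and write $[N]:=\{1,\dots,N\}$. Graphs are finite and may have loops and parallel edges. We identify a circuit with its set of edges. A \textbf{binary cycle} is a symmetric difference of circuits, so the circuits are the minimal nonempty binary cycles.

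Let $G$ be a connected graph with $n$ vertices and $n-1+k$ edges.

\begin{definition}
A \textbf{standard ordering} of $G$ is a total order on its edges in which the first $k$ edges $e_1<\dots<e_k$ form the complement of a spanning tree $T$. The \textbf{fundamental circuit} $C_i$ is the unique circuit in $T\cup\{e_i\}$.
\end{definition}

Every binary cycle is the symmetric difference of those $C_i$ for which it contains $e_i$. For a nonempty set $Z$ of edges we put $\overline Z:=Z\setminus\{\min Z\}$. The sets $\overline C$, where $C$ is a circuit, are the \textbf{broken circuits}. The \textbf{broken circuit complex} $\Delta(G)$ consists of the sets of edges which contain no broken circuit.

Orient $G$, and regard $C_i$ as the unit flow around that circuit which takes the value $1$ on $e_i$. Let
\[
\ell_e=\sum_{i\,:\,e\in C_i}\pm x_i\in\F[x_1,\dots,x_k]
\]
be the value on the edge $e$ of the flow $x_1C_1+\dots+x_kC_k$. Put $p_Z:=\prod_{e\in\overline Z}\ell_e$, and define
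\begin{equation}\label{eq: def R}
J(G):=\langle p_C\mid C\text{ a circuit of }G\rangle,\qquad R(G):=\F[x_1,\dots,x_k]/J(G).
\end{equation}
We use the following known facts.

\begin{theorem}[\cite{Bjorner, Brown, BCW}; see \cite{BS, EK}]\label{thm: known}
Suppose that $G$ has no loops and $n\geq2$. Then $\Delta(G)$ is a shellable complex of dimension $n-2$. The signed sums of the variables over the $n-1$ fundamental cuts of $T$ form a linear system of parameters for its face ring $\F[\Delta(G)]$, and the quotient by these linear forms is $R(G)$.
\end{theorem}

Thus the Hilbert series of $R(G)$ is the $h$-polynomial of $\Delta(G)$. We record three consequences. First,
\begin{equation}\label{eq: dim}
\dim R(G)=\#\{\text{spanning trees containing no broken circuit}\}=T_G(1,0),
\end{equation}
where $T_G$ is the Tutte polynomial. This also holds if $G$ has a loop, since all three terms are then zero. Second, the least edge lies in no broken circuit, so $\Delta(G)$ is a cone, and
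\begin{equation}\label{eq: top}
R(G)_j=0\quad\text{for } j\geq n-1.
\end{equation}
Third, inclusion-exclusion in the face ring gives
\begin{equation}\label{eq: numerator}
(1-t)^k\Hilb(R(G),t)=\sum_{\mathcal S}(-1)^{|\mathcal S|}\,t^{\left|\bigcup_{C\in\mathcal S}\overline C\right|},
\end{equation}
where $\mathcal S$ runs over all sets of circuits.

We next recall the monomials of Brown and Sagan. For an edge $e$ which is not a bridge, let
\[
d(e):=\min\{i\mid e\in C_i\}.
\]
So $d(e_i)=i$, and for $e\in T$ the edge $e_{d(e)}$ is the least edge in the fundamental cut of $e$. For a circuit $C$ define
\begin{equation}\label{eq: def m}
m_C:=\begin{cases} x_i^{|C_i|-1} & \text{if } C=C_i \text{ is fundamental},\\[2pt]
\prod_{e\in\overline C}x_{d(e)} & \text{otherwise.}\end{cases}
\end{equation}

\begin{definition}
Let $L(G)$ be the set of monomials in $x_1,\dots,x_k$ divisible by no $m_C$. We say that $G$ \textbf{has an NBC basis} if $L(G)$ is a basis of $R(G)$ for at least one standard ordering.
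\end{definition}

\begin{conjecture}[Brown--Sagan \cite{BS}]\label{conj: BS}
Every connected graph has an NBC basis.
\end{conjecture}

\begin{example}\label{ex: theta}
Let $G=K_{2,3}$, viewed as three paths $A,B,Q$ of length two with common ends, and take $e_1\in A$ and $e_2\in B$. Up to sign, $\ell_e$ is $x_1$ on $A$, $x_2$ on $B$, and $x_1+x_2$ on $Q$. Hence
\[
J(G)=\langle x_1(x_1+x_2)^2,\ x_2(x_1+x_2)^2,\ x_1x_2^2\rangle .
\]
The monomials $m_C$ are $x_1^3$, $x_2^3$, $x_1x_2^2$, and $L(G)=\{1,x_1,x_2,x_1^2,x_1x_2,x_2^2,x_1^2x_2\}$ is a basis. The first two of the $m_C$ cannot both be leading terms for one monomial order.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Statement of the main theorem}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Given a standard ordering, we split each fundamental circuit into its new and its old edges:
\[
P_j:=C_j\setminus(C_1\cup\dots\cup C_{j-1})=\{e\mid d(e)=j\},\qquad Q_j:=C_j\setminus P_j.
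\]
The sets $P_j$ partition the edges which are not bridges, and $e_j$ is the only edge of $P_j$ outside $T$.

\begin{definition}\label{def: parallel}
A standard ordering is \textbf{parallel at $j$} if $C_i\,\triangle\,C_j\subseteq P_i\cup P_j$ for every $i<j$ with $C_i\cap C_j\neq\emptyset$. Equivalently, every such $i$ satisfies
\begin{equation}\label{eq: parallel}
Q_j\subseteq C_i\subseteq Q_j\cup P_i.
\end{equation}
The ordering is \textbf{parallel} if it is parallel at every $j\in[k]$.
\end{definition}

\begin{definition}
A \textbf{necklace} consists of a circuit $C$ and zero or more paths, called \textbf{ears}, subject to the following conditions.
\begin{enumerate}
\item Each ear joins the two ends of a path in $C$, called its \textbf{arc}. Apart from these two ends, it has nothing in common with $C$ or with another ear.
\item Any two arcs are equal or have no edge in common.
\item Some edge of $C$ lies in no arc.
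\end{enumerate}
\end{definition}

\begin{example}
A generalized theta graph, that is, a union of internally disjoint paths with common ends, is a necklace in which all ears have the same arc. Neither $K_4$ nor the triangle with all three edges doubled is a necklace.
\end{example}

For a graph $H$ with edge set $E$ and a vector $\lambda$ of positive integers indexed by $E$, let $H_\lambda$ be the subdivision in which each edge $f$ is replaced by a path with $\lambda_f$ edges.

\begin{theorem}\label{thm: main}
Let $H$ be a connected graph with edge set $E$. Over any field $\F$, the following are equivalent.
\begin{enumerate}
\item[(a)] Every subdivision of $H$ has an NBC basis.
\item[(b)] The proportion of $\lambda\in[N]^E$ for which $H_\lambda$ has an NBC basis does not tend to $0$ as $N\to\infty$.
\item[(c)] The graph $H$ has a parallel standard ordering.
\item[(d)] Every block of $H$ is a bridge or a necklace.
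\end{enumerate}
\end{theorem}

Taking $H$ to be the doubled triangle gives the following.

\begin{corollary}
Conjecture~\ref{conj: BS} is false over every field, even for series-parallel graphs.
\end{corollary}

For $H=K_4$ a counterexample can be checked directly.

\begin{example}\label{ex: K4}
Let $G$ be obtained from $K_4$ by replacing each edge by a path with three edges, so that $n=16$ and $k=3$. Take any standard ordering. Any two circuits of $K_4$ share an edge, so every circuit of $G$ contains at least three edges of $C_1=P_1$. Hence $x_1^2$ divides $m_C$ whenever $C$ is not fundamental. Moreover $|C_i|-1\geq8$ for all $i$. Therefore $x_1x_2^7x_3^7\in L(G)$. This monomial has degree $15$, so it is zero in $R(G)$ by~\eqref{eq: top}. Thus $G$ has no NBC basis.
\end{example}

The equivalence of (c) and (d) is purely graph-theoretic, and we prove it here.

\begin{lemma}\label{lem: necklace}
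A connected graph has a parallel standard ordering if and only if each of its blocks is a bridge or a necklace.
\end{lemma}

\begin{proof}
Suppose that the blocks are as stated. In each necklace choose an edge of the circuit $C$ which lies in no arc, and then one edge from each ear. List the chosen edges in this order, one necklace after another, and put the remaining edges last. This ordering is standard. The fundamental circuits in a necklace are $C$, with $P_i=C$, and the unions of an ear with its arc, with $P_j$ equal to the ear. If two of them share an edge, then either one of them is $C$ or they have the same arc. In both cases $C_i\,\triangle\,C_j\subseteq P_i\cup P_j$.

Conversely, take a parallel ordering, and call $i$ a \emph{root} if $Q_i=\emptyset$. The circuits $C_i=P_i$ of distinct roots are disjoint. Let $j$ be a non-root and let $i<j$ be minimal with $C_i\cap C_j\neq\emptyset$. By~\eqref{eq: parallel} we have $Q_i\subseteq Q_j$. Every edge of $Q_i$ lies in a fundamental circuit earlier than $C_i$, so minimality gives $Q_i=\emptyset$. Thus $i$ is a root, which we call the root of $j$. The set $Q_j=C_i\cap C_j$ is the edge set of the intersection of two paths in $T$. It is therefore a path in $C_i\setminus\{e_i\}$, and $P_j$ is a path which meets $C_i$ only in the ends of $Q_j$.

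Let $j'<j$ be non-roots with the same root $i$. If $Q_{j'}$ and $Q_j$ share an edge, then~\eqref{eq: parallel} gives $Q_{j'}\subseteq Q_j\subseteq C_{j'}\cap C_i=Q_{j'}$. If $P_{j'}$ and $P_j$ had a common vertex off $C_i$, then the first edge of the path in $T$ from that vertex to $C_i$ would lie in both, which is impossible. So $C_i$ and the paths $P_j$ with root $i$ form a necklace. The necklaces of distinct roots are edge-disjoint, and each fundamental circuit lies in one of them. Hence every circuit lies in one of them, and they are the blocks other than the bridges.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main theorem, part 1: a filtration of $R(G)$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section proves that (d) implies (a). The argument applies to a slightly larger class of orderings. Call a standard ordering \textbf{admissible} if, for each $j$, it is parallel at $j$ or $|Q_j|=1$.

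\begin{proposition}\label{prop: basis}
For every admissible ordering of a connected graph $G$, the set $L(G)$ is a basis of $R(G)$.
\end{proposition}

We begin with the notation for the inductive step. Fix an admissible ordering with $k\geq1$, and put
\[
P:=P_k,\quad Q:=Q_k,\quad a:=|P|,\quad c:=|Q|,\quad x:=x_k,\quad S:=\F[x_1,\dots,x_{k-1}].
\]
Consider the minors
\[
G':=G\setminus e_k,\qquad G'':=G'/Q .
\]
Since $Q\subseteq T$, their induced orderings are standard. Their fundamental circuits are $C_i$ and $C_i\setminus Q$ respectively, for $i<k$. Condition~\eqref{eq: parallel} survives the removal of $Q$ from all the sets involved, and an ordering with $Q_j=\emptyset$ is parallel at $j$. So both induced orderings are admissible.

Until the proof of Proposition~\ref{prop: basis}, assume that $c\geq1$. By admissibility, each $C_i$ contains all or none of $Q$. Hence each binary cycle contains all or none of $Q$, and likewise all or none of $P$. Any two edges of $Q$ thus form a cut, so there is a linear form $z\in S$ with
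\[
\ell_e=\pm x\ \ (e\in P),\qquad \ell_e=\pm(x+z)\ \ (e\in Q),\qquad \ell_e\in S\ \ (e\notin C_k).
\]
For a set $D$ disjoint from $C_k$, exchanging $P$ and $Q$ gives a bijection between the binary cycles in $D\cup P$ and those in $D\cup Q$. So $D\cup P$ is a circuit if and only if $D\cup Q$ is one. Let $\mathcal D$ be the family of sets $D$ for which this holds. Each $D\in\mathcal D$ contains some $e_i$ with $i<k$, so $\min(D\cup P)=\min(D\cup Q)=\min D$. The circuits of $G$ are $C_k$, the circuits disjoint from $C_k$, and the sets $D\cup P$ and $D\cup Q$ with $D\in\mathcal D$. Define ideals of $S$ by
\[
J_0:=\langle p_C\mid C\text{ a circuit disjoint from }C_k\rangle,\qquad J_1:=\langle p_D\mid D\in\mathcal D\rangle .
\]

\begin{lemma}\label{lem: ideals}
We have
\[
J(G)=\langle J_0,\ x^aJ_1,\ (x+z)^cJ_1,\ x^{a-1}(x+z)^c\rangle,\qquad J(G')=J_0+z^cJ_1,\qquad J(G'')=J_0+J_1 .
\]
\end{lemma}

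\begin{proof}
The first two equalities follow from the list of circuits. The ideal $J_0+J_1$ is generated by the $p_Z$ with $Z=C\setminus Q$, where $C$ runs over the circuits of $G'$. The circuits of $G''$ are the minimal sets of this form. Since $Z_1\subseteq Z$ implies $\overline{Z_1}\subseteq\overline Z$, the other generators are redundant.
\end{proof}

The set $L(G)$ has a matching decomposition.

\begin{lemma}\label{lem: monomials}
We have
\[
L(G)=\bigsqcup_{j=0}^{a-1}x^jL(G')\ \sqcup\ \bigsqcup_{j=a}^{a+c-2}x^jL(G'').
\]
\end{lemma}

\begin{proof}
Write $n_Z:=\prod_{e\in\overline Z}x_{d(e)}$. The monomials $m_C$ which involve $x$ are $m_{C_k}=x^{a+c-1}$ and $m_{D\cup P}=x^an_D$. The others are those of $G'$. This gives the formula with $L(G'')$ replaced by the set $L^*$ of monomials in $L(G')$ divisible by no $n_D$. If $c=1$, the second union is empty and we are done. Otherwise the ordering is parallel at $k$, and we show that $L^*=L(G'')$.

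For a circuit $C$ of $G'$, put $\widetilde m_C:=m_C$ if $C\cap Q=\emptyset$, and $\widetilde m_C:=n_{C\setminus Q}$ if $Q\subseteq C$. If $C=C_i$ contains $Q$, then $C_i\setminus Q\subseteq P_i$ by~\eqref{eq: parallel}, so $\widetilde m_{C_i}=x_i^{|C_i\setminus Q|-1}$. It follows that $\widetilde m_C$ divides $m_C$ in all cases, so $L^*$ consists of the monomials divisible by no $\widetilde m_C$. It also follows that, whenever $C\setminus Q$ is a circuit of $G''$, its monomial~\eqref{eq: def m} in $G''$ is $\widetilde m_C$.

Suppose that $C\setminus Q$ is not a circuit of $G''$. Then $C$ is not fundamental, so $\widetilde m_C=n_{C\setminus Q}$. The set $C\setminus Q$ properly contains a circuit $B\setminus Q$ of $G''$, where $B$ is a circuit of $G'$. As $B$ is not a proper subset of $C$, it contains $Q$. Hence $\widetilde m_B=n_{B\setminus Q}$ divides $\widetilde m_C$, and $\widetilde m_C$ is redundant.
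\end{proof}

For $0\leq j\leq a+c-1$, let $F_j$ be the $S$-submodule of $R(G)$ generated by the powers $x^i$ with $j\leq i\leq a+c-2$.

\begin{proposition}\label{prop: filtration}
There is a filtration
\[
0=F_{a+c-1}\subseteq\dots\subseteq F_1\subseteq F_0=R(G),
\]
and multiplication by $x^j$ induces isomorphisms of $S$-modules
\[
R(G')\cong F_j/F_{j+1}\quad(0\leq j\leq a-1),\qquad R(G'')\cong F_j/F_{j+1}\quad(a\leq j\leq a+c-2).
\]
\end{proposition}

\begin{proof}
The relation $x^{a-1}(x+z)^c$ is monic in $x$ of degree $a+c-1$, so $F_0=R(G)$. The module $F_j/F_{j+1}$ is generated by $x^j$ and is annihilated by $J_0$. If $j\geq a$, it is also annihilated by $J_1$. If $j<a$ and $p\in J_1$, expand the relation $x^j(x+z)^cp=0$ in powers of $x$. The terms with exponent at least $a$ vanish, because $x^ap=0$. Those with exponent strictly between $j$ and $a$ lie in $F_{j+1}$. Hence $x^jz^cp\in F_{j+1}$. By Lemma~\ref{lem: ideals}, the stated maps are well defined and surjective.

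It remains to compare dimensions. Write $\tau(G):=T_G(1,0)$. This invariant is multiplicative over blocks, equals $1$ on a bridge, and equals $c-1$ on a circuit with $c$ edges. Apply deletion and contraction to the edges of $P$ one after another. Deleting one of them turns the remaining ones into bridges, so $\tau(G)=a\,\tau(G')+\tau(G/P)$. In $G/P$ the set $Q$ is a circuit which shares no edge with another circuit, so it is a block. Contracting it gives $G''$, up to the contraction of bridges. Thus by~\eqref{eq: dim},
\[
\dim R(G)=a\dim R(G')+(c-1)\dim R(G''),
\]
and all the surjections are isomorphisms.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: basis}]
We use induction on $k$. For $k=0$ we have $R(G)=\F$ and $L(G)=\{1\}$. Let $k\geq1$. By induction, $L(G')$ and $L(G'')$ are bases. If $c=0$, then no other circuit shares an edge with $C_k$. In that case $R(G)=R(G')[x]/\langle x^{a-1}\rangle$ and $L(G)=\bigsqcup_{j=0}^{a-2}x^jL(G')$, which is a basis. If $c\geq1$, combine Lemma~\ref{lem: monomials} with Proposition~\ref{prop: filtration}.
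\end{proof}

Condition (d) of Theorem~\ref{thm: main} passes to subdivisions. So Lemma~\ref{lem: necklace} and Proposition~\ref{prop: basis} show that (d) implies (a).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main theorem, part 2: volumes and the Kirchhoff polynomial}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Clearly (a) implies (b), so it remains to show that (b) implies (c). Fix a standard ordering of $H$. For $\lambda\in\R_{>0}^E$ and $Z\subseteq E$, write $\lambda(Z):=\sum_{f\in Z}\lambda_f$. Let $\eps_1,\dots,\eps_k$ be the standard basis of $\R^k$, and order $\R^k$ coordinatewise. In analogy with~\eqref{eq: def m}, put
\[
g_{C_i}:=\lambda(C_i)\,\eps_i,\qquad g_C:=\sum_{i=1}^k\lambda(C\cap P_i)\,\eps_i\quad\text{if $C$ is not fundamental}.
\]
Let $V(\lambda)$ be the volume of
\[
\Omega:=\{y\in\R^k_{\geq0}\mid y\not\geq g_C\text{ for all circuits }C\}.
\]
By inclusion-exclusion,
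\begin{equation}\label{eq: volume}
V(\lambda)=\sum_{\mathcal S}(-1)^{|\mathcal S|}\prod_{i=1}^k\Big(\lambda(C_i)-\max_{C\in\mathcal S}\lambda(C\cap P_i)\Big),
\end{equation}
where $\mathcal S$ runs over the sets of non-fundamental circuits and the empty maximum is $0$. So $V$ is homogeneous of degree $k$, extends continuously to $\R^E_{\geq0}$, and is a polynomial on each chamber of a finite hyperplane arrangement. We compare it with the \textbf{Kirchhoff polynomial}
\[
\Psi(\lambda):=\sum_{U}\ \prod_{f\notin U}\lambda_f,
\]
where $U$ runs over the spanning trees of $H$.

A spanning tree of $H_\lambda$ is obtained by choosing a spanning tree $U$ of $H$ and omitting one edge from each path which replaces an edge outside $U$. A standard ordering of $H_\lambda$ therefore induces one of $H$. The latter is unique up to the order of the tree edges, which plays no role.

\begin{lemma}\label{lem: asymptotics}
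Let $\lambda\in[N]^E$, and take a standard ordering of $H_\lambda$ which induces the given one of $H$. Then
\[
|L(H_\lambda)|=V(\lambda)+O(N^{k-1}),\qquad \dim R(H_\lambda)=\Psi(\lambda)+O(N^{k-1}),
\]
with constants depending only on $H$.
\end{lemma}

\begin{proof}
The exponent vector of $m_C$ is obtained from $g_C$ by lowering one coordinate by $1$. So $|L(H_\lambda)|$ is given by the sum~\eqref{eq: volume} with each factor changed by at most $1$.

The graph $H_\lambda$ has $\Psi(\lambda)$ spanning trees. A spanning tree contains a broken circuit only if some omitted edge is the least edge of a circuit. That edge is then the least edge of its own path. Hence~\eqref{eq: dim} gives $\Psi(\lambda-\mathbf 1)\leq\dim R(H_\lambda)\leq\Psi(\lambda)$, where $\mathbf 1=(1,\dots,1)$.
\end{proof}

\begin{proposition}\label{prop: rigid}
If $V=\Psi$ on a nonempty open subset of $\R^E_{>0}$, then the ordering is parallel.
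\end{proposition}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Put $P:=P_k$ and $Q:=Q_k$. Let $\Omega'$, $V'$, $\Psi'$ be the objects attached to $H\setminus e_k$, and let $\pi:\R^k\to\R^{k-1}$ forget the last coordinate. For $C\neq C_k$, the last coordinate of $g_C$ is $\lambda(P)$ if $e_k\in C$, and is $0$ otherwise. Hence
\[
\Omega=\big(\Omega'\times[0,\lambda(P))\big)\sqcup\big(\Omega^*\times[\lambda(P),\lambda(P)+\lambda(Q))\big),
\]
where
\[
\Omega^*:=\{y\in\R^{k-1}_{\geq0}\mid y\not\geq\pi(g_C)\text{ for all circuits }C\neq C_k\}.
\]
If $V^*$ denotes the volume of $\Omega^*$, then on our open set
\begin{equation}\label{eq: slices}
\Psi=\lambda(P)\,V'+\lambda(Q)\,V^*.
\end{equation}
Neither $V'$ nor $V^*$ depends on $\lambda_{e_k}$. Differentiating with respect to this variable gives $\Psi'=V'$. By induction, the ordering is parallel at every $j<k$.

Now let $i<k$ and suppose that $f\in C_i\cap C_k$, so that $f\in Q$. Like $V$, the function $V^*$ is piecewise polynomial, and after shrinking the open set we may assume that it is a polynomial. By~\eqref{eq: slices},
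\[
\lambda(Q)\,V^*=\Psi-\lambda(P)\,\Psi' .
\]
The right side has degree at most one in $\lambda_f$, and $\lambda(Q)$ has degree exactly one. So $V^*$ does not depend on $\lambda_f$ on this open set.

Increase $\lambda_f$ by a small $\eta>0$. Every $g_C$ weakly increases, so $\Omega^*$ loses no points. Suppose that $\pi(g_C)$ has a positive coordinate other than the $i$-th for every circuit $C\neq C_i,C_k$. Then $\Omega^*$ gains the box
\[
\lambda(C_i)\leq y_i<\lambda(C_i)+\eta,\qquad 0\leq y_j<\min_{e\in E}\lambda_e\quad(j\neq i),
\]
and its volume increases, which is a contradiction. Hence some circuit $C\neq C_i,C_k$ has $\pi(g_C)\in\R\eps_i$. This circuit is not fundamental, and it is contained in $P_i\cup P_k$. Its edges outside $T$ are therefore exactly $e_i$ and $e_k$. So $C_i\,\triangle\,C_k=C\subseteq P_i\cup P_k$, and the ordering is parallel at $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
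Only the implication from (b) to (c) is left. Suppose that (c) fails, and fix one of the finitely many standard orderings of $H$. By Proposition~\ref{prop: rigid}, the function $V-\Psi$ is a nonzero polynomial on each chamber. So the volume of the compact set
\[
K_\eta:=\{\lambda\in[0,1]^E\mid |V(\lambda)-\Psi(\lambda)|\leq\eta\}
\]
tends to $0$ with $\eta$. Fix $\eta>0$ and let $N$ be large. If $\lambda\in[N]^E$ and $H_\lambda$ has an NBC basis for an ordering which induces the fixed one, then $\lambda/N\in K_\eta$, by Lemma~\ref{lem: asymptotics} and homogeneity. As $N\to\infty$, the upper limit of the proportion of such $\lambda$ is therefore at most the volume of $K_\eta$. Letting $\eta\to0$ shows that (b) fails.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Almost all graphs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The counterexamples found so far have many vertices of degree two. The degree bound~\eqref{eq: top} also rules out NBC bases for typical dense graphs.

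\begin{theorem}\label{thm: random}
The proportion of the simple graphs on the vertex set $[n]$ which are connected and have no NBC basis over any field tends to $1$ as $n\to\infty$.
\end{theorem}

\begin{proof}
Let $G$ be a uniformly random simple graph on $[n]$, and put $m:=\lfloor n/24\rfloor$. For disjoint vertex sets $X,Y,Z$ of size $m$, count the triples $(u,v,w)\in X\times Y\times Z$ such that $uv$ and $vw$ are edges and $uw$ is not. The expected number is $m^3/8$. Each of the $3m^2$ relevant pairs of vertices affects it by at most $m$. By the bounded differences inequality \cite{McDiarmid}, the number is less than $m^3/16$ with probability at most $\exp(-m^2/384)$. There are at most $4^n$ choices of $X,Y,Z$. So, with probability tending to $1$, every choice has more than $3nm$ such triples. With probability tending to $1$, the graph $G$ is also connected and has maximum degree at most $2n/3$. We show that these properties exclude an NBC basis when $n$ is large.

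Fix a standard ordering and a root of $T$. Call an edge of $G$ \emph{bad} if it lies in $T$, or joins a vertex to its grandparent in $T$, or is an edge $e_i$ with $P_i\neq\{e_i\}$. Since the $P_i$ are disjoint, there are at most $3n$ bad edges. Each set of siblings in $T$ has at most $2n/3$ elements. We can therefore split the vertices into two sets $A$ and $B$, each of size between $n/3$ and $2n/3$, without separating siblings. An edge between $A$ and $B$ which is not bad is an edge $e_i$ with $|C_i|\geq4$ and $P_i=\{e_i\}$.

We now choose vertex-disjoint induced paths $uvw$ without bad edges, one at a time. At each step we take $u$ and $w$ from whichever of $A,B$ has more unused vertices, and $v$ from the other. This is possible while both have at least $2m$ unused vertices, because a bad edge lies in at most $m$ of the triples counted above. Throughout the process, neither set has more than twice as many unused vertices as the other. So we end with fewer than $6m\leq n/4$ unused vertices, and with more than $n/4$ paths.

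Let $I$ be the set of $i$ such that $e_i$ lies on a chosen path, and put $M:=\prod_{i\in I}x_i^2$. No $m_{C_i}$ divides $M$, since $|C_i|\geq4$ for $i\in I$. Suppose that $m_C$ divides $M$ for a non-fundamental circuit $C$. Since $P_i=\{e_i\}$ for $i\in I$, the path $\overline C$ consists of chosen edges. It has at least two edges, so it is one of the chosen paths. This is impossible, because the ends of that path are not adjacent. Hence $M\in L(G)$. But $\deg M>n$, so $M=0$ in $R(G)$ by~\eqref{eq: top}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Other choices of monomials}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

One might hope to save the conjecture by replacing~\eqref{eq: def m} with a better rule. We now show that no rule works for all graphs.

\begin{definition}
Given a standard ordering, a \textbf{selection} assigns to each circuit $C$ a monomial
\[
\mu_C=\prod_{e\in\overline C}x_{\delta(C,e)},
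\]
where $\delta(C,e)$ is any index $i$ with $e\in C_i$.
\end{definition}

Every monomial which occurs in $p_C$ has this form, and~\eqref{eq: def m} is one selection. If the monomials divisible by no $\mu_C$ form a basis of $R(G)$, then
\begin{equation}\label{eq: same Hilbert}
\Hilb\big(\F[x_1,\dots,x_k]/\langle\mu_C\mid C\text{ a circuit}\rangle,\,t\big)=\Hilb(R(G),t).
\end{equation}

\begin{theorem}\label{thm: K33}
Let $G_N$ be obtained from $K_{3,3}$ by replacing each edge by a path with $N$ edges. If $N$ is sufficiently large, then~\eqref{eq: same Hilbert} fails for every standard ordering of $G_N$ and every selection.
\end{theorem}

We argue by contradiction, so assume that~\eqref{eq: same Hilbert} can be satisfied for infinitely many $N$. Here $k=4$. We identify the circuits of $G_N$ with the nine quadrilaterals and six hexagons of $K_{3,3}$. After passing to a subsequence, the induced ordering of $K_{3,3}$ does not depend on $N$, and the exponent vector of $\mu_C$ divided by $N$ converges to some $a_C\in\R^4_{\geq0}$.

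The \textbf{type} of an edge $f$ of $K_{3,3}$ is the set $\{i\mid f\in C_i\}$. For $v\in\R^4$ let $|v|$ be the sum of the coordinates, and let $\vee$ and $\wedge$ denote the coordinatewise maximum and minimum. We write $\pv{I}$ for an unspecified nonnegative vector with coordinate sum $1$ and support contained in $I$. It may change from one occurrence to the next.

\begin{lemma}\label{lem: vectors}
For every circuit $C$ of $K_{3,3}$ we have $a_C=\sum_{f\in C}\pv{\text{type of }f}$. Moreover $a_{C_i}=|C_i|\,\eps_i$.
\end{lemma}

\begin{proof}
The first statement is the limit of the definition of a selection. By~\eqref{eq: same Hilbert} the monomial quotient has finite dimension, so some $\mu_C$ is a power of $x_i$. Then $\overline C\subseteq C_i$ in $G_N$. For $N\geq2$ this forces $C\subseteq C_i$, and hence $C=C_i$.
\end{proof}

For $v\in\R^4$, let $n(v)$ be the number of quadrilaterals $C$ with $a_C\leq v$.

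\begin{lemma}\label{lem: syzygies}
The vectors $a_C$ have the following properties.
\begin{enumerate}
\item[(i)] If $C$ and $C'$ are distinct quadrilaterals, then $|a_C\wedge a_{C'}|\leq2$.
\item[(ii)] The sum $\nu$ of $n(v)-1$, over all $v$ with $|v|=6$ and $n(v)\geq2$, is at most $12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiply~\eqref{eq: same Hilbert} by $(1-t)^4$. Expand the left side by inclusion-exclusion and the right side by~\eqref{eq: numerator}. Substituting $t=u^{1/N}$ and letting $N\to\infty$ gives
\begin{equation}\label{eq: limit}
\sum_{\mathcal S}(-1)^{|\mathcal S|}\,u^{\left|\bigvee_{C\in\mathcal S}a_C\right|}=\sum_{\mathcal S}(-1)^{|\mathcal S|}\,u^{\left|\bigcup_{C\in\mathcal S}C\right|}\qquad(0<u<1),
\end{equation}
where $\mathcal S$ runs over the sets of circuits of $K_{3,3}$. So each real power of $u$ has the same coefficient on both sides. A nonempty union of circuits with at most six edges is a quadrilateral, a hexagon, or one of the six copies of $K_{2,3}$. Each copy of $K_{2,3}$ contributes $3-1=2$. Hence the right side is
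\[
1-9u^4+6u^6+\text{higher powers}.
\]

Let $\rho$ be the minimum of $|a_C\vee a_{C'}|$ over all pairs of distinct quadrilaterals. If $|v|=\rho$, then any two or more quadrilaterals whose vectors lie below $v$ have join exactly $v$. When $n(v)\geq2$, these sets contribute
\[
\sum_{j\geq2}(-1)^j\binom{n(v)}{j}=n(v)-1>0
\]
to the coefficient of $u^\rho$. The empty set and the single quadrilaterals account for $1-9u^4$, and sets containing a hexagon give exponents at least $6$. Therefore $\rho\geq6$. Since $|a_C\vee a_{C'}|+|a_C\wedge a_{C'}|=8$, this proves (i).

Now let $|v|=6$. The sets of quadrilaterals with join $v$ contribute $n(v)-1$ if $n(v)\geq2$, and $0$ otherwise. The sets with join $v$ which contain a hexagon contribute $-1$ if $n(v)=0$ and $v$ is the vector of some hexagon, and $0$ otherwise. There are six hexagons, so the coefficient of $u^6$ on the left of~\eqref{eq: limit} is at least $\nu-6$. This proves (ii).
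\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: K33}]
Lemmas~\ref{lem: vectors} and~\ref{lem: syzygies} do not depend on the order of $e_1,\dots,e_4$, so we may renumber these edges. We write $a_{12}$ for the vector of $C_1\,\triangle\,C_2$, and so on. The binary cycle with index set $I$ contains exactly the edges whose type meets $I$ in an odd number of elements. On each side of $K_{3,3}$, the degrees in $T$ are $(3,1,1)$ or $(2,2,1)$. This leaves three trees up to symmetry.

\smallskip
\noindent\textbf{Case (i): $T$ has two vertices of degree three.} The types of its edges are $1234$, $12$, $23$, $34$, $14$. The quadrilaterals have the vectors $a_i=4\eps_i$, the vector $a_{1234}=(1,1,1,1)$, and
\[
a_{12}=(1,1,0,0)+\pv{14}+\pv{23}
\]
together with its three cyclic analogues. Apply Lemma~\ref{lem: syzygies}(i) to $a_{12}$ and $a_{1234}$. It shows that the last two coordinates of $a_{12}$ vanish, so $a_{12}=(2,2,0,0)$. The same argument applies to $a_{23}$, $a_{34}$, $a_{14}$. Thus the vectors
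\[
(4,2,0,0),\quad(2,4,0,0),\quad(2,2,2,0),\quad(2,2,1,1)
\]
and their cyclic shifts are $16$ distinct vectors with $|v|=6$ and $n(v)\geq2$. This contradicts Lemma~\ref{lem: syzygies}(ii).

\smallskip
\noindent\textbf{Case (ii): $T$ has one vertex of degree three.} The types of its edges are $12$, $134$, $13$, $234$, $24$. They are preserved by the permutation $\sigma=(1\,2)(3\,4)$. The quadrilaterals have the vectors $a_i=4\eps_i$ and
\begin{align*}
a_{123}&=(1,1,1,0)+\pv{24}, & a_{124}&=(1,1,0,1)+\pv{13},\\
a_{13}&=(1,0,1,0)+\pv{12}+\pv{234}, & a_{24}&=(0,1,0,1)+\pv{12}+\pv{134},\\
a_{34}&=(0,0,1,1)+\pv{13}+\pv{24}.
\end{align*}
We use Lemma~\ref{lem: syzygies}(i) repeatedly. Comparing $a_{123}$ with $a_{124}$ gives $a_{123}=(1,2,1,0)$ and $a_{124}=(2,1,0,1)$. Comparing $a_{13}$ with $a_{123}$ shows that the second coordinate of $a_{13}$ is $0$, so its first coordinate is $2$. Comparing it with $a_{124}$ then shows that its last coordinate is $0$. Hence $a_{13}=(2,0,2,0)$, and symmetrically $a_{24}=(0,2,0,2)$.

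The pairwise joins of the eight vectors other than $a_{34}$ include
\[
(4,0,2,0),\quad(4,1,0,1),\quad(2,0,4,0),\quad(2,2,2,0),\quad(2,1,2,1),
\]
their five images under $\sigma$, and $(2,2,1,1)$. These are distinct, so the eight quadrilaterals alone contribute at least $11$ to $\nu$. Finally, $a_{34}=(s,s',2-s,2-s')$ for some $s,s'\in[0,1]$. The vectors
\[
a_{13}\vee a_{34}=(2,s',2,2-s'),\qquad a_{24}\vee a_{34}=(s,2,2-s,2)
\]
are distinct and have coordinate sum $6$. At each of them, the ninth quadrilateral raises the contribution by one. So $\nu\geq13$, contradicting Lemma~\ref{lem: syzygies}(ii).

\smallskip
\noindent\textbf{Case (iii): $T$ is a path.} The types of its edges, in order, are $14$, $124$, $1234$, $234$, $34$. They are preserved by the transposition $(1\,3)$. Four of the quadrilaterals have the vectors
\begin{align*}
a_{134}&=(1,0,1,1)+\pv{1234}, & a_{24}&=(0,1,0,1)+\pv{14}+\pv{34},\\
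a_{14}&=(1,0,0,1)+\pv{234}+\pv{34}, & a_{34}&=(0,0,1,1)+\pv{124}+\pv{14}.
\end{align*}
Comparison with $a_{134}$ gives $a_{14}=(1,s,0,3-s)$ and $a_{34}=(0,s',1,3-s')$ for some $s,s'\in[0,1]$. Then $|a_{14}\wedge a_{34}|=3-|s-s'|$, so $\{s,s'\}=\{0,1\}$. By symmetry we may assume that $a_{14}=(1,1,0,2)$. The summand $(0,1,0,1)+\pv{14}$ of $a_{24}$ now lies below $a_{14}$. Hence $|a_{14}\wedge a_{24}|\geq3$, contradicting Lemma~\ref{lem: syzygies}(i).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further directions}\label{sec: further}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Theorem~\ref{thm: main} treats the subdivisions of a graph together. Individual graphs outside the class in (d) can still have NBC bases. For example, a chain of circuits glued along distinct single edges has an admissible ordering. On the other hand, the graphs in Theorem~\ref{thm: K33} are not planar.

\begin{question}
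Does every connected planar graph have a standard ordering and a selection for which the monomials divisible by no $\mu_C$ form a basis of $R(G)$?
\end{question}

Any initial ideal of $J(G)$ gives an order ideal of monomials which is a basis of $R(G)$. By Theorem~\ref{thm: K33}, a description of such a basis for all graphs cannot consist of one term from each relation $p_C$.

\begin{question}
Can one describe further monomials, for instance indexed by theta subgraphs, which together with a selection define an order ideal basis of $R(G)$ for every $G$?
\end{question}

\end{document}
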